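\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\la{\langle}
\def\ra{\rangle}
\def\e{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Phase space tunneling at an avoided crossing]{Resonance widths for multidimensional phase space tunneling at an avoided crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P=-h^2\Delta{\bf I}_2+M(x)$ be a matrix Schr\"odinger operator on $\R^n$, $n\geq2$, in which two potentials with opposite slopes are coupled by a small term that does not depend on $h$. The upper eigenvalue of $M$ then has a well, which lies over the classically allowed region of the lower eigenvalue and is separated from it by a gap. Under a non degeneracy and a non trapping condition, we prove that every low-lying resonance created by this well has width $e^{-2S/h}$ up to powers of $h$, and that the lowest one satisfies
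$$\Im\rho_1=-h^{\frac12}f(h)e^{-2S/h},$$
where $f(h)\sim\sum_{k\geq0}f_kh^k$ and $f_0>0$. The constant $S$ is the imaginary part of the action along a complex trajectory that leaves the well on the upper level and reaches the real phase space on the lower one. No spatial symmetry is assumed, and $M$ has to be analytic only near the well.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the operator
\begin{equation}\label{P}
P=-h^2\Delta\,{\bf I}_2+M_\e(x),\qquad x=(x',x_n)\in\R^n,\quad n\geq2,
\end{equation}
where $M_\e(x)$ is a real symmetric $2\times2$ matrix, smooth in $(x,\e)\in\R^n\times[0,1]$, with eigenvalues $\lambda_-\leq\lambda_+$. The parameter $\e>0$ will be small, but it stays fixed as $h\to0_+$.

\medskip\noindent{\bf Assumption 1.} {\it Near $x=0$ one has $M_\e=\begin{pmatrix}V_1&\e r\\ \e r&V_2\end{pmatrix}$, where $V_1,V_2,r$ are real-analytic and $r_0:=r(0)>0$. Modulo $\O(|x||x_n|+|x|^3)$,
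$$V_1=F_1x_n+Q_1(x'),\qquad V_2=-F_2x_n+Q_2(x'),$$
with $F_1,F_2>0$ and with quadratic forms $Q_1,Q_2$ such that $Q:=(F_2Q_1+F_1Q_2)/(F_1+F_2)$ is positive definite.}

\medskip
In other words, $\max(V_1,V_2)$ has a non degenerate minimum on the crossing set $\{V_1=V_2\}$. Chemists call this a peaked minimum energy crossing point. After a rotation, $Q=\sum_{j<n}\omega_j^2x_j^2$ with $\omega_j>0$.

\medskip\noindent{\bf Assumption 2.} {\it For $|x|\geq R_0$, $M_\e(x)$ is a fixed invertible matrix. For $\e=0$, one has $\lambda_+(x)>0$ for all $x\neq0$.}

\medskip\noindent{\bf Assumption 3.} {\it For $\e=0$, every trajectory of $\xi^2+\lambda_-(x)$ at energy $0$ goes to infinity as $t\to\pm\infty$. A trajectory of $\xi^2+V_j$ that reaches $(0,0)$ is continued with the same $V_j$.}

\medskip
Assumption 3 holds, for instance, if $x_n\partial_{x_n}\lambda_-+\vartheta x'\cdot\nabla_{x'}\lambda_-<2\vartheta|\lambda_-|$ on $\{\lambda_-\leq0\}\setminus\{0\}$ for some $\vartheta\in(0,1]$, since $x_n\xi_n+\vartheta x'\cdot\xi'$ then increases along the flow. One may think of $\lambda_-$ as a ring-shaped hill with a pass at its centre. The resonances of $P$ near $0$ are the eigenvalues of the operator $P_\theta$ obtained by a small complex scaling in $\{|x|>R_0\}$ (see \cite{DZ}).

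For $\e>0$ the two levels do not cross near $0$, and $\lambda_+$ has a non degenerate minimum $\lambda_*$ at a point $x_*$. The energy shells $\{\xi^2+\lambda_\pm=\lambda_*\}$ are disjoint, but their projections on $\R^n$ are not. The states of the well therefore decay by tunneling in phase space. In the Born--Oppenheimer approximation, this is the dissociation of an excited molecule through a lower electronic level that does not cross its own.

Martinez \cite{Ma1} proved that the widths are exponentially small for non crossing levels, and obtained better upper bounds in \cite{Ma2} (see also \cite{Ro} on Feshbach resonances). Optimal results are known for models of the form ${\rm diag}(P_1,P_2)+hR$ with a regular coupling $R$. They are due to Baklouti \cite{Ba} and Nakamura \cite{Na} in dimension one, and to Grigis and Martinez \cite{GM1} in any dimension, for a linear potential in $P_1$ and a shallow well in $P_2$. There the coupling tends to $0$ with $h$, and the exponent is the action of a broken instanton made of trajectories of the uncoupled symbols. Tunneling in the position variables is treated in \cite{HS2,GM2,MS}.

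Diagonalizing $M_\e$ brings (\ref{P}) to the same form, but $R$ is then singular at the complex points where $\lambda_+=\lambda_-$, and these points govern the transition. In dimension one, this mechanism is classical in chemical physics \cite{BC}, and it was justified for a scattering problem by Hagedorn and Joye \cite{HJ}. To our knowledge, no optimal bound was known for the widths of (\ref{P}) with non crossing levels when $n\geq2$.

Our aim is to find these widths. We show that all the low-lying resonances have the same exponent, which is the action of a smooth complex instanton, and we give a complete expansion for the lowest one (Theorem \ref{main}).

The proof does not look for an Agmon weight adapted to the exact instanton. We build a quasimode as an integral of Gaussian wave packets along a complex path. In this representation neither the level crossing nor the turning point is a caustic. The relative error is exponentially small, at a rate which, after scaling, does not deteriorate as $\e\to0$. This fixed gain pays for the loss in an explicit weight that comes from a one dimensional limit problem. The general scheme (WKB solution, Agmon estimates, Green's formula) is that of \cite{HS1,HS2,GM1}, and weights in phase space go back to \cite{Sj,Ma2}. The lower level is trapping at the energy of the well, and we deal with this by the commutator argument of Hintz and Vasy \cite{HV}.

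Section 2 defines the instanton and Section 3 states the result. The quasimodes are constructed in Section 4. Section 5 contains the weighted estimates, which are used in Section 6 to compare the quasimodes with the resonant states. The widths are computed in Section 7. An appendix treats the trapped set.

\section{Geometrical Preliminaries}

We set $\kappa=\e^{1/4}$, $x'=\kappa^3y'$, $x_n=\kappa^4y_n$ and $h=\kappa^6\hbar$. Then
$$H:=\e^{-1}P=-\hbar^2\partial_{y_n}^2-\kappa^2\hbar^2\Delta_{y'}+W(y).$$
On any given bounded subset of $\C^n$, $W$ is holomorphic for small $\kappa$, and
\begin{equation}\label{W}
W=W_0(y_n)+\kappa^2{\rm diag}(Q_1(y'),Q_2(y'))+\O(\kappa^3),\qquad
W_0=\begin{pmatrix}F_1y_n&r_0\\ r_0&-F_2y_n\end{pmatrix}.
\end{equation}
We shall use the constants
$$a=\frac{F_1-F_2}{2F_1F_2},\quad b=\frac{F_1+F_2}{2F_1F_2},\quad E_0=\frac{2r_0\sqrt{F_1F_2}}{F_1+F_2},\quad \eta_0=\sqrt{2E_0},\quad S_0=\frac{b\eta_0^3}3 .$$
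The upper eigenvalue $\lambda^0_+$ of $W_0$ is strictly convex, with minimum $E_0$ at $-aE_0$, and $\lambda_-^0(y)=-\lambda_+^0(-y)$. With $\tilde x'=\e^{-1/2}x'$ and $\hat y=y_n+(Q_1-Q_2)(\tilde x')/(F_1+F_2)$, we have locally uniformly
\begin{equation}\label{neck}
\e^{-1}\lambda_\pm=\lambda_\pm^0(\hat y)+Q(\tilde x')+\O(\e^{1/2}).
\end{equation}
Since also $\lambda_+\geq\max(V_1,V_2)\geq c(|V_1-V_2|+|x'|^2)$ near $0$, it follows that $\lambda_+$ has a unique global minimum point $x_*$, which is non degenerate. We write $\lambda_*=\lambda_+(x_*)=\e E_*$.

The limit problem has one degree of freedom, and its characteristic function is
\begin{equation}\label{q0}
\begin{aligned}
q_0(y,\eta)&:=\det(\eta^2+W_0(y)-E_0)\\
&=-F_1F_2\left[\big(y-a(\eta^2-E_0)\big)^2+b^2\eta^2(\eta_0^2-\eta^2)\right].
\end{aligned}
\end{equation}
The real zeros of $q_0$ are the well $(-aE_0,0)$ and two curves in $\{|\eta|\geq\eta_0\}$. They are connected in $q_0^{-1}(0)$ by the complex arc
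\begin{equation}\label{arc}
y(\tau)=-E_0(a\cos2\tau+ib\sin2\tau),\qquad\eta(\tau)=\eta_0\sin\tau,\qquad|\tau|\leq\pi/2 .
\end{equation}
On this arc the Hamilton field is $H_{q_0}=-ic_0\sin\tau\,\partial_\tau$, with $c_0=(F_1+F_2)\eta_0$. The trace $\mathsf t$ of $\eta^2+W_0-E_0$ equals $-g_0$ at $\tau=0$ and $+g_0$ at $\tau=\pm\pi/2$, where $g_0=bc_0\eta_0/2$. So the arc starts on the upper level and ends on the lower one.

We define $\varphi$ on $\R$ by $\varphi(0)=0$ and $\varphi'(\eta)=b\eta\,(\eta_0^2-\eta^2)_+^{1/2}$. Then $\Im y=-\varphi'(\eta)$ on the arc, $\varphi=S_0$ for $|\eta|\geq\eta_0$, and $\varphi''\leq b\eta_0$.

For $\e>0$, let $q=\det(\xi^2+M_\e(x)-\lambda_*)$. Let $d$ be the Agmon distance to $x_*$ for the metric $(\lambda_+-\lambda_*)dx^2$, extended holomorphically near $x_*$.

\begin{lemma}\label{inst}
For $\e$ small enough, the germ $\{\xi=i\nabla d(x)\}$ continues analytically along the arc (\ref{arc}) (in the scaled variables, near $y'=\eta'=0$) to a simply connected Lagrangian submanifold $\Lambda\subset q^{-1}(0)$. Near the ends of the arc, $\Lambda$ contains two real points $m_\pm$ of $\{\xi^2+\lambda_-=\lambda_*\}$, exchanged by $\xi\mapsto-\xi$. There are paths $\gamma_\pm\subset\Lambda$ from $(x_*,0)$ to $m_\pm$ that lie on complex bicharacteristics of $q$. The number
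\begin{equation}\label{S}
S:=\Im\int_{\gamma_\pm}\xi\,dx
\end{equation}
does not depend on the sign, and $S=\e^{3/2}\big(S_0+\O(\e^{1/2})\big)$.
\end{lemma}

The lemma is proved in Section \ref{pfinst}. We call $\gamma_\pm$ the {\it instantons}, and we write $S_\kappa=\e^{-3/2}S$.

\section{Main Result}

Let $e_1<e_2\leq\dots$ be the eigenvalues of $-\Delta+\frac12\la\lambda_+''(x_*)x,x\ra$.

\begin{theorem}\label{main}
Under Assumptions 1 to 3, there is $\e_0>0$ such that the following holds for every fixed $\e\in(0,\e_0]$. Let $C_0>e_1$ be different from all the $e_j$, and let $J=\#\{j\,;\,e_j<C_0\}$. For $h$ small enough, $P$ has exactly $J$ resonances, counted with multiplicity, in
$$\{|\Re z-\lambda_*|\leq C_0h,\ |\Im z|\leq h^3\}.$$
They can be labelled so that $\rho_j=\lambda_*+he_j+o(h)$, and they have the following properties.
\begin{itemize}
\item[(i)] There is $N$ such that $h^Ne^{-2S/h}\leq-\Im\rho_j\leq h^{-N}e^{-2S/h}$ for $1\leq j\leq J$.
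\item[(ii)] The lowest resonance satisfies
$$\Im\rho_1=-h^{\frac12}f(h)e^{-2S/h},\qquad f(h)\sim\sum_{k\geq0}f_kh^k,\quad f_0>0 .$$
\end{itemize}
Here $S>0$ is given by (\ref{S}). Moreover, as $\e\to0$,
\begin{equation}\label{f0}
f_0=\frac4{e^2}\sqrt{\frac{\eta_0}{\pi b}}\;\e^{1/4}\,(1+o(1)).
\end{equation}
\end{theorem}

\begin{remark}
Part (i) gives $\lim_{h\to0}h\ln|\Im\rho_j|=-2S$ for every $j$, including the degenerate levels. For the model of \cite{GM1}, only an upper bound on $|\Im\rho_j|$ is given there when $j\geq2$.
\end{remark}

\begin{remark}
Theorem \ref{main} does not contain the theorem of \cite{GM1}, where the well is a smooth minimum of one of the two potentials. We do not treat that geometry with an $h$-independent coupling, and we do not treat large gaps.
\end{remark}

\section{Reduction and WKB Constructions}

Up to the end of Section \ref{pfinst}, the estimates are uniform in $\kappa$ unless we say otherwise.

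\subsection{Wave packets along the limit arc}

We put $\ell=(2b\eta_0)^{-1}$ and use the complex coordinate $X=\eta_n-i\ell y_n$. On the arc, $\Re X=\eta_0(\sin\tau-\frac14\sin2\tau)$ has a positive derivative. Hence the arc projects to an embedded curve $\Gamma_0$ in the $X$-plane. We choose a thin simply connected neighborhood $\Omega$ of $\Gamma_0$, invariant under $X\mapsto-\bar X$, on which $\tau$ is a holomorphic coordinate and $\sin\tau$ vanishes only at $\tau=0$.

We look for solutions that are integrals in $X$ of functions $e^{i\Theta/\hbar}\mathsf e(y',X)$, where
$$\Theta=y_nX+\tfrac i2\ell y_n^2+\Phi(y',X),\qquad\mathsf e=(1,\mathsf p)^T .$$
The limit phase $\Theta^0$ corresponds to $\Phi=\Phi_0(X)+\Phi_\perp(y')$, with $\Phi_0'=-y(\tau)$ and $\Phi_\perp=\frac i2\sum\omega_jy_j^2$. We normalize it to vanish at the well, and we set
$$\Sigma_0(X):=\min_{y\in\R^n}\Im\Theta^0=\Im\Phi_0-(\Im X)^2/2\ell .$$
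Along the arc, $\Re X=\eta-\ell\varphi'(\eta)$, and a differentiation gives $\Sigma_0=\varphi(\eta)-\frac\ell2\varphi'(\eta)^2$. Since $\varphi''\leq1/\ell$, Taylor's formula yields
\begin{equation}\label{parab}
\Sigma_0(X)+\frac1{2\ell}(\eta-\Re X)^2\geq\varphi(\eta)\qquad\text{for all }X\in\Gamma_0,\ \eta\in\R .
\end{equation}
In particular $\Sigma_0\geq\varphi(\Re X)\geq c\tau^2$ on $\Gamma_0$.

We fix $A=S_0+3$, $\sigma_0=1+2\eta_0/\ell$, and $L>\sigma_0$ so large that
\begin{equation}\label{L}
\Im\Theta^0(y+i\sigma,X)\geq4A+\sigma_0(\sigma_0+\eta_0)\quad\text{for }X\in\Gamma_0,\ |y|\geq L,\ |\sigma|\leq\sigma_0 .
\end{equation}

\subsection{An equation in a Banach algebra}

Let $s$ be a conformal map of $\Omega$ onto the unit disc, with $s=0$ at $\tau=0$. The leading transport operator is
$$\mathcal L:=H_{q_0}+2i\kappa^2\mathsf t\sum\omega_jy_j\partial_{y_j}=\mathsf u(s)\Big(s\partial_s+\kappa^2\mathsf k(s)\sum\omega_jy_j\partial_{y_j}\Big),$$
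where $\mathsf u$ does not vanish and $\mathsf k(0)=2g_0/c_0>0$. In the variables $s$ and
$$\zeta_j=R_1^{-1}y_j\exp\Big(-\kappa^2\omega_j\int_0^s\frac{\mathsf k(s')-\mathsf k(0)}{s'}\,ds'\Big),$$
it becomes
\begin{equation}\label{diag}
\mathcal L=\mathsf u(s)\Big(s\partial_s+\kappa^2\mathsf k(0)\sum\omega_j\zeta_j\partial_{\zeta_j}\Big).
\end{equation}
We choose $\varrho_0<\varrho<1$ such that $|s|<\varrho_0$ on $\Gamma_0$, and we set $\Omega_0=\{|s|<\varrho_0,\ |y_j|<3L\text{ for }1\leq j\leq n\}$. We take $R_1$ so large that $|\zeta_j|<\varrho_0$ on $\Omega_0$.

Let $\mathcal A=\mathcal A_\varrho$ be the Banach algebra of power series in $(s,\zeta)$, with norm $\|f\|=\sum|f_\alpha|\varrho^{|\alpha|}$. Given $\beta>0$, let $\pi_\hbar$ be the projection on the terms of degree at most $\beta/\hbar$. We introduce the truncated derivatives
$$\mathsf d_X=\hbar\partial_X\pi_\hbar,\qquad\mathsf d_k=\hbar\partial_{y_k}\pi_\hbar\quad(k<n),$$
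where $\partial_X,\partial_{y_k}$ refer to the coordinates $(y',X)$. These operators have norm $\O(\beta)$ on $\mathcal A$, and they tend to $0$ strongly as $\hbar\to0$.

We expand $(X+i\ell y_n)^2+\ell\hbar+W(y)=\sum_j\mathcal N_j(y',X)y_n^j$. With $Y=-\partial_X\Phi$ and $\mathsf Y=Y+i\mathsf d_X$, we define
\begin{equation}\label{F}
\mathcal F(\Phi,\mathsf p,E):=\sum_j\mathsf Y^j(\mathcal N_j\mathsf e)+\kappa^2\sum_{k<n}(\partial_{y_k}\Phi-i\mathsf d_k)^2\mathsf e-E\mathsf e\ \in\mathcal A^2 .
\end{equation}
The series converges geometrically for small $\kappa$, because (\ref{W}) holds on arbitrarily large bounded sets. We take $\Phi$ modulo constants and use the norm
$$\|(\Phi,\mathsf p,E)\|_*=\|\partial_s\Phi\|+\kappa^2\|\partial_\zeta\Phi\|+\|\mathsf p\|+|E| .$$
It controls $\|Y\|$ and $\kappa^2\|\nabla_{y'}\Phi\|$.

The {\it classical equation} is $\mathcal F=0$ with $\hbar=0$ and $\mathsf d=0$. It reads $\mathcal M\mathsf e=0$, where $\mathcal M$ is the symbol of $H-E$ at the point
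\begin{equation}\label{point}
y=(y',Y),\qquad\eta=(\nabla_{y'}\Phi,\,X+i\ell Y).
\end{equation}
For $\kappa=0$ it has the solution $(\Phi_0,\mathsf p_0,E_0)$, with matrix $\mathcal M^0$ and null vector $\mathsf e_0=(1,\mathsf p_0)^T$. The off-diagonal entries of $\mathcal M^0$ equal $r_0$. Hence $\mathcal M^0_{22}\mathsf p_0=-r_0$, and the adjugate matrix of $\mathcal M^0$ is $\mathcal M^0_{22}\mathsf e_0\mathsf e_0^T$.

\begin{proposition}\label{WKB}
There are $\beta>0$ and holomorphic functions $\Phi_1,\mathsf p_1$ of $(y',X)$, independent of $\kappa$, such that the following holds for $\kappa$ small and $\hbar\leq\hbar_0(\kappa)$. The equation $\mathcal F=0$ has a solution at $\|\cdot\|_*$-distance $\O(\kappa^3)$ from
$$\mathbf z^0=(\Phi_0+\Phi_\perp+\kappa^2\Phi_1,\ \mathsf p_0+\kappa^2\mathsf p_1,\ E_0).$$
At this solution, $d\mathcal F$ has a uniformly bounded inverse. For fixed $\kappa$, the solution has an asymptotic expansion in powers of $\hbar$ for the norm $\|\cdot\|_*$, and the leading term solves the classical equation.
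\end{proposition}

\begin{proof}
Consider the linear map
$$\mathcal I(\dot\Phi,\dot{\mathsf p},\dot E)=\Big(-\partial_X\dot\Phi\,\partial_Y\mathcal M^0+2i\kappa^2\sum\omega_jy_j\partial_{y_j}\dot\Phi-\dot E\Big)\mathsf e_0+\mathcal M^0(0,\dot{\mathsf p})^T .$$
Multiplying on the left by $\mathcal M^0_{22}\mathsf e_0^T$ removes $\dot{\mathsf p}$ and gives $\mathcal L\dot\Phi-\mathsf t\dot E$. The first row then determines $\dot{\mathsf p}$. By (\ref{diag}), $\mathsf u^{-1}\mathcal L$ multiplies $s^k\zeta^\alpha$ by a number comparable to $k+\kappa^2|\alpha|$. Since $\mathsf t(0)\neq0$, $\mathcal I$ is an isomorphism from the norm $\|\cdot\|_*$ onto $\mathcal A^2$, uniformly in $\kappa$.

At $(\Phi_0+\Phi_\perp,\mathsf p_0,E_0)$, the classical value of $\mathcal F$ is
$$\kappa^2{\rm diag}(Q_1-Q,Q_2-Q)\mathsf e_0+\O(\kappa^3).$$
At $s=0$, the ratio $\mathcal M^0_{22}:\mathcal M^0_{11}$ equals $F_2:F_1$. By the definition of $Q$, the product of the term in $\kappa^2$ with $\mathcal M^0_{22}\mathsf e_0^T$ therefore vanishes for $s=0$ and all $y'$. So we can cancel this term by solving an equation $H_{q_0}\Phi_1=G$ with $G|_{s=0}=0$, and then using the first row to find $\mathsf p_1$. The components of $\mathbf z^0$ are holomorphic on a larger polydisc, so $\mathsf d$ acts on them as $\O(\hbar)$. Thus $\mathcal F(\mathbf z^0)=\O(\kappa^3+\hbar)$.

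On a ball of radius $C\kappa^3$ around $\mathbf z^0$, we have $Y-y(\tau)=\O(\kappa^2)$, $\mathsf e-\mathsf e_0=\O(\kappa^2)$ and $\nabla_{y'}(\Phi-\Phi_\perp)=\O(\kappa)$. In (\ref{F}), the derivative $\nabla_{y'}\Phi$ occurs only in the term with the factor $\kappa^2$. Hence $d\mathcal F-\mathcal I=\O(\beta)+\O_C(\kappa)$ on this ball. We choose $C$ large, $\beta$ small, $\kappa$ small and $\hbar\leq\kappa^3$. Then $\mathbf z\mapsto\mathbf z-\mathcal I^{-1}\mathcal F(\mathbf z)$ is a contraction of the ball, which gives the solution.

The same argument solves the classical equation in $\mathcal A_{\varrho'}$ for a fixed $\varrho'\in(\varrho,1)$, and its linearization is invertible for every radius between $\varrho$ and $\varrho'$. We can therefore compute the higher terms of a formal solution, decreasing the radius a little at each step. Its partial sum of order $k$ satisfies $\mathcal F=\O_\kappa(\hbar^{k+1})$ in $\mathcal A^2$. By the contraction property, it is at distance $\O_\kappa(\hbar^{k+1})$ from the solution.
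\end{proof}

\begin{lemma}\label{ident}
There is $c_1\in(0,S_0/2)$, independent of $\kappa$, such that for all $(\Phi,\mathsf p,E)$ in the above ball one has, on $\Omega_0$,
\begin{equation}\label{id}
(H-E)(e^{i\Theta/\hbar}\mathsf e)=e^{i\Theta/\hbar}(\mathcal F+\mathsf r)-i\hbar\partial_X(e^{i\Theta/\hbar}\mathsf g),
\end{equation}
with $\mathsf g=\O(1)$ and $\mathsf r=\O(e^{-c_1/\hbar})$. Both are holomorphic in $(y,X)$ and in $(\Phi,\mathsf p)$.
\end{lemma}

\begin{proof}
The left side of (\ref{id}) is $e^{i\Theta/\hbar}$ times
$$\sum y_n^j\mathcal N_j\mathsf e+\kappa^2\sum(\partial_{y_k}\Phi-i\hbar\partial_{y_k})^2\mathsf e-E\mathsf e .$$
Set $\mathsf g=\sum_j\sum_{k<j}y_n^k\,\mathsf Y^{j-1-k}\mathcal N_j\mathsf e$. Then $(y_n-\mathsf Y)\mathsf g=\sum(y_n^j-\mathsf Y^j)\mathcal N_j\mathsf e$, while the last term of (\ref{id}) equals $e^{i\Theta/\hbar}(y_n-Y-i\hbar\partial_X)\mathsf g$. So (\ref{id}) holds with
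$$\mathsf r=i(\hbar\partial_X-\mathsf d_X)\mathsf g+\kappa^2\sum\big[(\partial_{y_k}\Phi-i\hbar\partial_{y_k})^2-(\partial_{y_k}\Phi-i\mathsf d_k)^2\big]\mathsf e .$$
Each term contains a factor $1-\pi_\hbar$ applied to a bounded element $f$ of $\mathcal A$. On the polydisc of radius $\varrho_1\in(\varrho_0,\varrho)$, we have $|(1-\pi_\hbar)f|\leq(\varrho_1/\varrho)^{\beta/\hbar}\|f\|$. Cauchy's inequalities give the estimate on $\mathsf r$.
\end{proof}

\subsection{Proof of Lemma \ref{inst}}\label{pfinst}

Let $\phi$ be the phase of the classical solution. From now on, $\Theta$ denotes the phase built from $\phi$, and $\Theta_\hbar=\Theta+\O_\kappa(\hbar)$ the one given by Proposition \ref{WKB}. By the definition of $\|\cdot\|_*$,
\begin{equation}\label{split}
\phi=\Phi_0(X)+\phi_\perp(y')+\O(\kappa^2),\qquad\phi_\perp=\Phi_\perp+\O(\kappa).
\end{equation}
The points (\ref{point}) form a Lagrangian manifold $\Lambda$, generated by $\Theta$, on which the determinant of the symbol of $H-E$ vanishes. Let $\nu$ be the Hamilton field of this determinant on $\Lambda$, in the coordinates $(s,\zeta)$. Then
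$$\mathsf u^{-1}\nu=\big(s+\O(\kappa^2)\big)\partial_s+\kappa^2\sum\big(\mathsf k(0)\omega_j\zeta_j+\O(\kappa)\big)\partial_{\zeta_j},$$
with holomorphic errors. On a slightly smaller polydisc, the backward flow of this field is a contraction for the maximum norm. Hence all its trajectories come from a single zero, located at $s=\O(\kappa^2)$, $\zeta=\O(\kappa)$.

This zero is a critical point of the upper eigenvalue of the symbol. By (\ref{neck}), it is the real point $(y_*,0)$ that corresponds to $(x_*,0)$. So the classical energy is $E_*$, and $E_*=E_0+\O(\kappa^3)$. We denote by $X_*$ the coordinate of this point, and normalize $\Theta(y_*,X_*)=0$.

By (\ref{split}), $\Im\Theta(\cdot,X)$ is strictly convex in real $y$. Its minimum $\Sigma(X)$ equals $\Sigma_0(X)+\O(\kappa^2)$ in $C^2$, and $\Sigma(X_*)=0$, $d\Sigma(X_*)=0$. Thus, on any path through $X_*$ that is $C^2$-close to $\Gamma_0$,
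\begin{equation}\label{pos}
\Im\Theta\geq c\big(|y-y_*|^2+|X-X_*|^2\big)\qquad(y\text{ real}).
\end{equation}
Near the well, $\Lambda$ is therefore the graph of the gradient of a solution of the eikonal equation whose Hessian has a positive imaginary part. Such a solution is unique, so this graph is $\{\xi=i\nabla d\}$. By analytic continuation, $\Lambda$ is invariant under $(y,\eta)\mapsto(\bar y,-\bar\eta)$.

Let $m(X)=(y,\partial_y\Theta)$, where $y$ is the minimum point of $\Im\Theta(\cdot,X)$. This is the real centre of the packet $e^{i\Theta(\cdot,X)/\hbar}$. Its last coordinates are $y_n=-\Im X/\ell$ and $\eta_n=\Re X$. The determinant at $m(X)$ is real and equals $q_0(y_n,\eta_n)+\O(\kappa^2)$. Since $\partial_\eta q_0\neq0$ at the end $\tau=\pi/2$ of the arc, it vanishes at some $X_+$ within $\O(\kappa^2)$ of that end.

For $X=X_+$, both $y_n$ and $Y$ are zeros of the determinant at the point (\ref{point}), seen as a function of $Y$. Both are close to the zero $aE_0$ of the limit function, which is simple because $H_{q_0}X\neq0$ there. So $Y=y_n$, and $m_+:=m(X_+)$ is a real point of $\Lambda$. We define $X_-$ and $m_-$ by symmetry, and we take for $\gamma_\pm$ the trajectories of $\mathsf u^{-1}\nu$ that end at $m_\pm$. Since $\Theta$ is a primitive of $\eta\,dy$ on $\Lambda$, we get $S_\kappa=\Sigma(X_\pm)=S_0+\O(\kappa^2)$. \qed

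\subsection{The quasimodes}

From now on, the constants in the estimates may depend on $\kappa$. The choice of $c_1$ does not. We write $e_j'=\e^{1/2}e_j$, so that the harmonic levels of $H$ are $E_*+\hbar e'_j$.

The excited states come from the linearized equation. Let $\mathcal X$ be the space of pairs $\mathbf a=(\dot\Phi,\dot{\mathsf p})$, where $\dot\Phi$ is no longer taken modulo constants and $|\dot\Phi(0)|$ is added to the norm. At the solution of Proposition \ref{WKB}, we set
$$\mathcal D_\hbar=d_{\Phi,\mathsf p}\mathcal F,\qquad\mathcal J_\hbar\mathbf a=i\dot\Phi\,\mathsf e+\hbar(0,\dot{\mathsf p})^T .$$

\begin{lemma}\label{exc}
There are subspaces $\mathcal E_\hbar\subset\mathcal X$ of dimension $J$, containing $(-i,0)$, and endomorphisms $B_\hbar$ of $\mathcal E_\hbar$, such that $\mathcal D_\hbar=\mathcal J_\hbar B_\hbar$ on $\mathcal E_\hbar$. They have limits $\mathcal E_0,B_0$ as $\hbar\to0$. The eigenvalues of $B_0$ are $e_j'-e_1'$ for $j\leq J$, and $\mathbf a\mapsto\dot\Phi$ is injective on $\mathcal E_0$.
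\end{lemma}

\begin{proof}
The operators $\mathbf a\mapsto\mathcal D_\hbar\mathbf a-\dot\Phi(0)\mathsf e$ are uniformly invertible, by Proposition \ref{WKB}. They converge strongly, hence so do their inverses. The operators $\mathcal J_\hbar$ converge in norm to $\mathcal J_0$, which is compact.

Eliminating $\dot{\mathsf p}$ as before, we see that $(\mathcal D_0-t\mathcal J_0)\mathbf a=0$ is equivalent to $\nu\dot\Phi=it({\rm tr}\mathcal M)\dot\Phi$. Near the well, the field $-i({\rm tr}\mathcal M)^{-1}\nu$ is $2\nabla d\cdot\nabla$, up to the scaling. It acts triangularly on Taylor series at the well, with eigenvalues $e_j'-e_1'\geq0$. In particular $\mathcal D_0+\mathcal J_0$ is injective. Being Fredholm of index $0$, it is invertible.

Strong convergence composed with a compact operator gives norm convergence. So $\mathcal K_\hbar=(\mathcal D_\hbar+\mathcal J_\hbar)^{-1}\mathcal J_\hbar$ exists for small $\hbar$ and converges in norm to the compact operator $\mathcal K_0$, which depends on $\mathbf a$ only through $\dot\Phi$. The map sending $\mathbf a$ to the $k$-jet of $\dot\Phi$ at the well is onto, and it intertwines $\mathcal K_0$ with a triangular matrix. For large $k$ it is injective on any given generalized eigenspace with non zero eigenvalue, by analyticity. Hence the non zero eigenvalues of $\mathcal K_0$ are the numbers $(1+e_j'-e_1')^{-1}$, with their multiplicities. We take for $\mathcal E_\hbar$ the spectral subspace of $\mathcal K_\hbar$ that corresponds to $j\leq J$, and we set $B_\hbar=\mathcal K_\hbar^{-1}-1$ on it.
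\end{proof}

We fix a path $\Gamma$ from $X_-$ to $X_+$ through $X_*$, at $C^2$-distance $\O(\kappa^2)$ from $\Gamma_0$. We also fix $\chi_L\in C_0^\infty(\{|y|<2L\})$, equal to $1$ for $|y|\leq L$. For $\mathbf a\in\mathcal E_\hbar$, we define
\begin{equation}\label{w}
\mathbf w_{\mathbf a}=\chi_L(y)\int_\Gamma e^{i\Theta_\hbar(y,X)/\hbar}\,\mathcal J_\hbar\mathbf a\;dX .
\end{equation}
Let $\delta=c_1/10$. We call {\it remainder} any function of the form
$$\mathbf r=\chi_L\int_\Gamma e^{i\Theta_\hbar/\hbar}\,\mathsf r\;dX+\O_{L^2}(e^{-3A/\hbar}),$$
where $\mathsf r$ is holomorphic and $\O(e^{-5\delta/\hbar})$ on $\Omega_0$.

We differentiate (\ref{id}) in the direction $\hbar\mathbf a$, at the solution of $\mathcal F=0$, and integrate along $\Gamma$. The commutator with $\chi_L$ is controlled by (\ref{L}). For $\|\mathbf a\|=1$, we obtain
\begin{equation}\label{quasi}
(H-E)\mathbf w_{\mathbf a}=\hbar\mathbf w_{B_\hbar\mathbf a}+\mathbf g_{\mathbf a}+\mathbf r_{\mathbf a},\qquad
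\mathbf g_{\mathbf a}=-i\hbar\chi_L\Big[e^{i\Theta_\hbar/\hbar}\mathsf g_{\mathbf a}\Big]_{X_-}^{X_+}.
\end{equation}
Here $\mathsf g_{\mathbf a}$ is holomorphic and bounded, and $\mathbf r_{\mathbf a}$ is a remainder whose amplitude is even $\O(e^{-c_1/\hbar})$. The function $e^{S_\kappa/\hbar}\mathbf g_{\mathbf a}$ is bounded, and its frequency set is contained in $\{m_+,m_-\}$.

We shall twice use the following observation.

\medskip\noindent$(*)$ {\it Let $f_\hbar$ be a bounded family of holomorphic functions near a point, none of whose limit points vanishes identically. By compactness, there is $k$ such that the $k$-jet of $f_\hbar$ at this point stays away from $0$. After a dilation of the variable by $\sqrt\hbar$, $f_\hbar$ equals $\nu_\hbar(p_\hbar+o(1))$, where $\nu_\hbar\geq c\hbar^{k/2}$ and $p_\hbar$ is a normalized polynomial of degree at most $k$.}

\medskip
By (\ref{pos}), the frequency set of $\mathbf w_{\mathbf a}$ is the well. The first component of $\mathcal J_\hbar\mathbf a$ is $i\dot\Phi$, and $(*)$ applies to it at $(y'_*,X_*)$. After the dilation, (\ref{w}) becomes a Fourier transform in $X$ of a Gaussian times $p_\hbar+o(1)$, and this transform is injective on polynomials. Therefore, for some $N$,
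\begin{equation}\label{lower}
\|\mathbf w_{\mathbf a}\|\geq\hbar^N\|\mathbf a\| .
\end{equation}
For $\mathbf a=(-i,0)$, the dilated function $\mathbf w_{\mathbf a}$ tends, after normalization, to a Gaussian. By (\ref{quasi}), this Gaussian is an eigenfunction of the harmonic oscillator, so it is the ground state. Hence $E=E_*+\hbar e_1'+o(\hbar)$.

\section{Agmon Estimates}

\subsection{Preliminaries}

Let $\mu\in(0,1]$, and put $\mu_n=\mu$ and $\mu_j=1$ for $j<n$. We use the FBI transform
$$Tv(y,\eta)=c_\hbar\int e^{i(y-t)\cdot\eta/\hbar-\sum\mu_j(y_j-t_j)^2/2\hbar}v(t)\,dt,$$
normalized to be an isometry. The kernel of $TT^*$ has modulus $(2\pi\hbar)^{-n}e^{-{\rm dist}^2/4\hbar}$, where dist is the distance for the metric $\sum(\mu_jdy_j^2+\mu_j^{-1}d\eta_j^2)$. To a real function $\psi(y,\eta)$ we associate the complex point
$$\tilde y_j=y_j-\mu_j^{-1}\partial_{y_j}\psi-i\partial_{\eta_j}\psi,\qquad\tilde\eta_j=\eta_j+i\partial_{y_j}\psi-\mu_j\partial_{\eta_j}\psi .$$
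The next lemma is a local, pointwise form of the weighted estimates of \cite{Ma3}, Chapter 3.

\begin{lemma}\label{FBI}
Let $K\subset\R^{2n}$ be compact, and let $\psi$ range over a bounded subset of $C^2_b(\R^{2n})$, with $|\psi|\leq A$. There is $\mathcal R>0$ with the following property. Let $B$ be bounded on $\R^n$, with a bounded holomorphic extension to $\{t\in\C^n\,;\,|t|<\mathcal R\}$. Let $\|v\|\leq1$ and $\mathsf m=\sup e^{\psi/\hbar}|Tv|$. Then, on $K$,
\begin{align*}
e^{\psi/\hbar}T(Bv)&=B(\tilde y)\,e^{\psi/\hbar}Tv+\O(\sqrt\hbar\,\mathsf m+e^{-A/\hbar}),\\
e^{\psi/\hbar}T((\hbar D)^\alpha v)&=\tilde\eta^\alpha\,e^{\psi/\hbar}Tv+\O(\sqrt\hbar\,\mathsf m).
\end{align*}
\end{lemma}

\begin{proof}
By a dilation we may take $\mu=1$. Then $Tv=e^{-\eta^2/2\hbar}\mathcal Bv(z)$, where $z=y-i\eta$ and $\mathcal Bv(z)=c_\hbar\int e^{-(z-t)^2/2\hbar}v(t)dt$ is entire. With $\Psi=\eta^2/2-\psi$, we have $|\mathcal Bv|\leq\mathsf m e^{\Psi/\hbar}$ and $2\partial_z\Psi=i\tilde\eta=\tilde y-z$. By Taylor's formula, for $w\in\C^n$,
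$$\big|e^{-iw\cdot\tilde\eta/\hbar}\mathcal Bv(z+w)\big|\leq\mathsf m\,e^{(\Psi(z)+C|w|^2)/\hbar}.$$
Cauchy's inequalities at the radius $\sqrt\hbar$ give the second formula.

Next, $\mathcal B(e^{w\cdot(t-\tilde y)/\hbar}v)(z)=e^{(w^2/2-iw\cdot\tilde\eta)/\hbar}\mathcal Bv(z+w)$. Cauchy's inequalities at the radius $\sqrt{\hbar|\alpha|}$ give
$$e^{\psi/\hbar}\big|T((t-\tilde y)^\alpha v)(y,\eta)\big|\leq(C\hbar|\alpha|)^{|\alpha|/2}\,\mathsf m .$$
We expand $B$ at $\tilde y$ up to the order $k=[1/\hbar]$. The coefficients are $\O((C/\mathcal R)^{|\alpha|})$, so for large $\mathcal R$ the terms with $1\leq|\alpha|<k$ contribute $\O(\sqrt\hbar\,\mathsf m)$. The rest is $\O((C|t-\tilde y|/\mathcal R)^k)$ for all real $t$. Integrated against the Gaussian kernel, it contributes $\O(e^{A/\hbar}(C'/\mathcal R)^k)$, which is $\O(e^{-A/\hbar})$ for large $\mathcal R$.
\end{proof}

\begin{lemma}\label{rem}
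For $\mu$ small enough, there is a ball $\mathcal O_\mu\subset\R^{2n}$ such that, for $\kappa$ small enough, every remainder satisfies $T\mathbf r=\O(e^{-(\varphi(\eta_n)+4\delta)/\hbar})$. Outside $\mathcal O_\mu$, one has $T\mathbf r=\O(e^{-2A/\hbar})$ in $L^\infty$ and in $L^2$.
\end{lemma}

\begin{proof}
We may drop the term $\O_{L^2}(e^{-3A/\hbar})$ and fix $X\in\Gamma$. On $\Omega_0$, the phase $\Theta_\hbar(\cdot,X)$ differs by $\O(\kappa)$ from $\Theta^0(\cdot,X^0)$ for some $X^0\in\Gamma_0$. In the integral defining $T$, we replace $t$ by $t+i\sigma$, where $|\sigma|\leq\sigma_0$ and $\sigma\cdot\eta\leq\sigma_0\eta_0$. By Stokes' formula and (\ref{L}), the cut-off $\chi_L$ produces an error $\O(e^{-3A/\hbar})$. For $\sigma=(0,\sigma_n)$, the main term is bounded by a power of $\hbar$ times
$$\exp\frac1\hbar\Big(-\Sigma_0(X^0)+\sigma_n(\eta_n-\Re X^0)+\tfrac12(\ell+\mu)\sigma_n^2-5\delta+\O(\kappa)\Big).$$
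We take $\sigma_n=(\Re X^0-\bar\eta)/\ell$, where $\bar\eta$ is the point of $[-\eta_0,\eta_0]$ closest to $\eta_n$. Then (\ref{parab}) gives the first estimate.

For large $|\eta|$, the choice $\sigma=-\eta/|\eta|$ gives $\O(e^{-3A/\hbar})$. For large $|y|$, the Gaussian kernel gives the same bound. The $L^2$ estimate follows by interpolation with the rapid decay of $T\mathbf r$.
\end{proof}

\subsection{The weight}

Let $\psi_1(\eta_n)$ be a smooth even function with $\psi_1(0)=0$ and $\psi_1'=\vartheta_1\varphi'$. Here $0\leq\vartheta_1<1$ is supported in $\{\delta'\leq|\eta_n|\leq\eta_1\}$ for some $\delta'>0$ and $\eta_1<\eta_0$, and it is chosen so that $\psi_1(\eta_0)=S_0-\delta$. Let $\chi_\mu(y,\eta')$ be a product of two cut-off functions, one of $y_n$ and one of $(y',\eta')$. We require $0\leq\chi_\mu\leq1$, $|\nabla\chi_\mu|\leq\mu^2$, and $\chi_\mu=1$ on $\mathcal O_\mu$. We define
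$$\psi=S_\kappa-\chi_\mu\,(S_0-\delta-\psi_1).$$
Then $\psi\leq S_\kappa$, and $\psi=S_\kappa$ outside $K_0:={\rm Supp}\,\chi_\mu\times\{|\eta_n|\leq\eta_1\}$. On $\mathcal O_\mu$ we have $\psi\leq\varphi+2\delta$ for small $\kappa$. So Lemma \ref{rem} gives
\begin{equation}\label{remw}
T\mathbf r=\O(e^{-(\psi+\delta)/\hbar}),\qquad\|T\mathbf r\|_{L^2(\R^{2n}\setminus K_0)}=\O(e^{-(S_\kappa+\delta)/\hbar}).
\end{equation}
Enlarging $\mathcal O_\mu$ if necessary, we also have $\psi\leq2\delta$ on the neighborhood of the well
$$\mathcal U=\{|y_n+aE_0|<\delta',\ |\eta_n|<\delta',\ |(y',\eta')|<1\}.$$

Let $\mathsf s={\rm dist}(\cdot,K_0)$ and $K=\{\mathsf s\leq D\}$, where $D=4+4\sqrt A$. For small $\mu$, $K$ is contained in $\{|\eta_n|\leq(\eta_0+\eta_1)/2\}$, so that $m_\pm\notin K$. Let $\vartheta\in C_0^\infty(\{0<\mathsf s<3\};[0,1])$ be equal to $1$ on $\{1\leq\mathsf s\leq2\}$. For $N\geq0$, we set
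$$\psi_N=\psi+N\hbar\ln(1/\hbar)\,\vartheta .$$
We denote by $H_\theta=\e^{-1}P_\theta$ the complex scaled operator.

\begin{proposition}\label{agmon}
Fix $\mu$ small enough, and then $\kappa$ small enough. For $z=E_*+\O(\hbar)$, $v\in H^2$ with $\|v\|\leq1$, and any $N$, one has
\begin{multline*}
\sup e^{\psi_N/\hbar}|Tv|\leq C_N\Big(1+\sup_Ke^{\psi_N/\hbar}|T(H_\theta-z)v|\\
+e^{2\delta/\hbar}\sup_{\mathcal U}|Tv|+e^{S_\kappa/\hbar}\sup_{\R^{2n}\setminus K}|Tv|\Big).
\end{multline*}
\end{proposition}

\begin{proof}
For small $\kappa$, Lemma \ref{FBI} applies to $W$, and the contribution of $H_\theta-H$ on $K$ is negligible because of the Gaussian kernel. Since $\psi_N-\psi\to0$ in $C^2$, it is enough to show that the symbol of $H-E_*$ is invertible at the points $(\tilde y,\tilde\eta)$ associated with $\psi$, on the compact set $K\setminus\mathcal U$. Indeed, the error $\O(\sqrt\hbar\,\mathsf m)$ can then be absorbed in the left side.

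Suppose first that $|y_n+aE_0|\geq\delta'$ or $|\eta_n|\geq\delta'$. We have $\tilde y_n=y_n-i\chi_\mu\psi_1'+\O(\mu)$ and $\tilde\eta_n=\eta_n+\O(\mu)$. By (\ref{q0}),
$$q_0(y_n-i\chi_\mu\psi_1',\eta_n)=-F_1F_2\Big[\big(y_n-a(\eta_n^2-E_0)-i\chi_\mu\vartheta_1\varphi'\big)^2+\varphi'^2\Big].$$
Since $\sup\vartheta_1<1$, this has modulus at least $c\la y_n\ra^2$ on the region considered, with $c$ independent of $\mu$. Hence $q_0(\tilde y_n,\tilde\eta_n)\neq0$ for small $\mu$, and the claim follows for small $\kappa$ from (\ref{W}).

In the remaining region, $\psi$ depends only on $(y',\eta')$, and $|(y',\eta')|\geq1$. The lower eigenvalue of the symbol stays away from $E_*$. The upper one is
$$\eta_n^2+\lambda_+^0\big(y_n+\O(\kappa^2)\big)+\kappa^2\big(\tilde\eta'^2+Q(\tilde y')\big)+\O(\kappa^3).$$
Since $(\tilde y',\tilde\eta')=(y',\eta')+\O(\mu^2)$, its real part is at least $E_0+c\kappa^2$. This exceeds $E_*=E_0+\O(\kappa^3)$.
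\end{proof}

The value of $\kappa$ is now fixed. The order of the choices was $L$, $c_1$, $\psi_1$, $\mu$, $\kappa$, and none of them depends on $C_0$.

\section{Comparison Between Formal and True Solution}

We use the standard block diagonalization of $H$ (see, e.g., \cite{PST}). Near a point where $\lambda_+\neq\lambda_-$, $H$ is microlocally unitarily equivalent, modulo $\O(\hbar^\infty)$, to ${\rm diag}(H_-,H_+)$. Here $H_\pm$ are self-adjoint, and their Weyl symbols are $p_\pm+\O(\hbar^2)$, where $p_\pm$ are the eigenvalues of the symbol of $H$. There is no term of order $\hbar$ because $M_\e$ is real. The following estimate is proved in the appendix.

\begin{proposition}\label{sea}
Let $\Xi$ be a pseudodifferential cut-off equal to $1$ near the well. If $\Re z=E_*+\O(\hbar)$ and $\Im z=\O(\hbar^3)$, then
$$\|v\|\leq C\hbar^{-2}\|(H_\theta-z)v\|+C\|\Xi v\|\qquad(v\in H^2).$$
Moreover, the trajectories of $p_-$ through $m_+$ and $m_-$ are distinct, and they go to infinity in both time directions.
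\end{proposition}

\subsection{Near the well}

\begin{proposition}\label{well}
The statement of Theorem \ref{main} on the number and the position of the resonances holds. Let $z=\rho_j/\e$ be one of them. Then $\Im z=\O(e^{-5\delta/\hbar})$, and an eigenfunction of $H_\theta$ for $z$ can be normalized so that
$$\mathbf u=\mathbf w+\mathbf v,\qquad\mathbf w=\mathbf w_{\mathbf a},\quad\mathbf a\in\mathcal E_\hbar,\quad\|\mathbf a\|=1,\quad\|\mathbf v\|=\O(e^{-5\delta/\hbar}).$$
Moreover $(H_\theta-z)\mathbf w=\mathbf g+\mathbf r$, where $\mathbf g=\mathbf g_{\mathbf a}$ and $\mathbf r$ is a remainder.
\end{proposition}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\{\mathbf w_{\mathbf a}\,;\,\mathbf a\in\mathcal E_\hbar\}$. By (\ref{pos}), (\ref{quasi}) and (\ref{lower}), it has rank $J$ and $(1-\Pi)H\Pi=\O(e^{-9\delta/\hbar})$. The Hermitian matrix $\Pi H\Pi$ has the eigenvalues $E_*+\hbar e_j'+o(\hbar)$, $j\leq J$. By the harmonic approximation \cite{HS1}, the range of $\Pi$ is $\O(\hbar^\infty)$-close to the span of the first $J$ eigenfunctions of $H_+$, after $H_+$ has been extended to an operator with a single well.

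Let $z$ be in the scaled box of the theorem, and let $\Pi v=0$. We choose $\Xi$ with a small support. Then $H_--z$ is elliptic on this support, $H-z$ is elliptic on the support of $[H,\Xi]$, and the other eigenvalues of $H_+$ are at distance at least $c\hbar$ from $z$. Hence
$$\|\Xi v\|\leq C\hbar^{-1}\|(H_\theta-z)v\|+\O(\hbar^\infty)\|v\| .$$
Proposition \ref{sea} then gives $\|v\|\leq C\hbar^{-2}\|(H_\theta-z)v\|$.

The off-diagonal blocks of $H_\theta$ with respect to $\Pi$ are $\O(e^{-9\delta/\hbar})$. So the block $(1-\Pi)(H_\theta-z)(1-\Pi)$, which is Fredholm of index $0$, has an inverse $\O(\hbar^{-2})$. The Schur complement is $\Pi H\Pi-z+\O(e^{-9\delta/\hbar})$, and Rouch\'e's theorem gives the number and the position of the resonances.

For an eigenfunction $\mathbf u$, we set $\mathbf w=\Pi\mathbf u$. The same reduction shows that $\mathbf v=(1-\Pi)\mathbf u$ and $(\Pi H\Pi-z)\mathbf w$ are $\O(e^{-8\delta/\hbar})$. By (\ref{quasi}) and (\ref{lower}), $(E+\hbar B_\hbar-z)\mathbf a=\O(e^{-7\delta/\hbar})$. Hence the corresponding function (\ref{w}) is a remainder.
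\end{proof}

\subsection{Away from the well}

Let $\chi\in C_0^\infty(\{\mathsf s<2\};[0,1])$ be equal to $1$ near $\{\mathsf s\leq1\}$. We set $\mathcal C=T^*\chi T$ and $\mathbf v_1=(1-\mathcal C)\mathbf v$.

\begin{proposition}\label{comp}
One has $\|\mathbf v_1\|=\O(\hbar^{-1}e^{-S_\kappa/\hbar})$ and
$$(H_\theta-z)\mathbf v_1=-\mathbf g+\O(\hbar^\infty e^{-S_\kappa/\hbar}).$$
\end{proposition}

\begin{proof}
We have $(H_\theta-z)\mathbf v=-\mathbf g-\mathbf r$. Let $\mathsf m_N=\sup e^{\psi_N/\hbar}|T\mathbf v|$. By the formula for $TT^*$ and the choice of $D$, $T\mathcal C\mathbf v=\O(e^{-A/\hbar})$ outside $K$, in $L^\infty$ and in $L^2$. We apply Proposition \ref{agmon}, using (\ref{remw}), the bound on $\|\mathbf v\|$, and the fact that $m_\pm\notin K$. This gives
\begin{equation}\label{mN}
\mathsf m_N\leq C_N\big(1+\hbar^{-n}e^{S_\kappa/\hbar}\|\mathbf v_1\|\big).
\end{equation}

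Next we estimate $[H,\mathcal C]\mathbf v$. Write $\mathcal C_f=T^*fT$. Integrations by parts give $[\hbar D_j,\mathcal C]=-i\hbar\,\mathcal C_{\partial_{y_j}\chi}$ and, for the kernels,
$$(t_j-t_j')\,\mathcal C(t,t')=i\hbar\,\mathcal C_{\partial_{\eta_j}\chi}(t,t').$$
We write $W(t)-W(t')=\sum(t_j-t_j')W_j(t,t')$ with $W_j=\int_0^1\partial_jW(t'+\sigma(t-t'))d\sigma$. Then
$$([W,\mathcal C]\mathbf v)(t)=i\hbar\sum_j\big(\mathcal C_{\partial_{\eta_j}\chi}(W_j(t,\cdot)\mathbf v)\big)(t).$$
For $t$ outside a large ball independent of $\kappa$, this is negligible because of the Gaussian kernel. For $t$ in this ball, Lemma \ref{FBI} applies to $B=W_j(t,\cdot)$; we include this among the smallness conditions on $\kappa$. On the support of $\nabla\chi$, we have $e^{-\psi_N/\hbar}=\hbar^Ne^{-S_\kappa/\hbar}$. The commutator $[H_\theta-H,\mathcal C]$ is negligible too. So, with $n_0$ independent of $N$,
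$$\|[H_\theta,\mathcal C]\mathbf v\|\leq C_N\hbar^{N-n_0}e^{-S_\kappa/\hbar}(1+\mathsf m_N).$$
By (\ref{remw}), and since $m_\pm\notin{\rm Supp}\,\chi$, both $(1-\mathcal C)\mathbf r$ and $\mathcal C\mathbf g$ are $\O(\hbar^\infty e^{-S_\kappa/\hbar})$. Therefore
\begin{equation}\label{eqv1}
\|(H_\theta-z)\mathbf v_1+\mathbf g\|\leq C_N\hbar^{N-n_0}e^{-S_\kappa/\hbar}(1+\mathsf m_N).
\end{equation}

Finally, we take $\Xi$ supported in $\mathcal U$. Then $\Xi T^*(1-\chi)=\O(\hbar^\infty)$, and so
$$\|\Xi\mathbf v_1\|=\O(\hbar^\infty)\|T\mathbf v\|_{L^2(\mathsf s\geq1)}=\O(\hbar^\infty)\big(\|\mathbf v_1\|+e^{-S_\kappa/\hbar}(1+\mathsf m_N)\big).$$
We insert this, (\ref{mN}) and (\ref{eqv1}) into Proposition \ref{sea}, with $N>n_0+n+2$. The terms containing $\|\mathbf v_1\|$ on the right side are absorbed, and the bound on $\mathbf v_1$ follows from $\|\mathbf g\|=\O(\hbar e^{-S_\kappa/\hbar})$. The second assertion follows from (\ref{mN}) and (\ref{eqv1}), since $N$ is arbitrary.
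\end{proof}

\section{Completion of the Proof}

In this section, $\equiv$ means equality modulo $\O(\hbar^\infty e^{-2S_\kappa/\hbar})$. Let $\chi_1(y)$ be a real cut-off function, supported where $H_\theta=H$, and equal to $1$ on a large ball outside which $\mathbf w=0$ and $\mathcal C\mathbf v=\O(e^{-A/\hbar})$ with its derivatives. For $v\in H^2$,
\begin{equation}\label{green}
\Im\la\chi_1(H-z)v,v\ra=\frac1{2i}\la[\chi_1,H]v,v\ra-\Im z\,\la\chi_1v,v\ra .
\end{equation}
We apply this to $\mathbf u$ and to $\mathbf v_1$. These two functions agree up to $\O(e^{-A/\hbar})$ on the support of $\nabla\chi_1$. By Propositions \ref{well} and \ref{comp}, we obtain
\begin{equation}\label{golden}
\Im z\,\|\mathbf w\|^2\equiv-\Im\la\mathbf g,\mathbf v_1\ra .
\end{equation}

The real arcs $\{\exp tH_{p_-}(m_\pm)\,;\,0\leq t\leq t_0\}$ lie in $\Lambda$, for a small $t_0$ independent of $\kappa$. Let $\Gamma_\pm$ be their images in the $X$-plane, oriented so as to prolong $\Gamma$. On $\Gamma_\pm$ we have $\Sigma=S_\kappa$, and the centre $m(X)$ runs along the real arc. We define $\mathbf w'$ by (\ref{w}), with $\Gamma_-\cup\Gamma_+$ in place of $\Gamma$. The frequency set of $e^{S_\kappa/\hbar}\mathbf w'$ is contained in the two arcs. As in (\ref{quasi}),
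$$(H_\theta-z)\mathbf w'=-\mathbf g+\mathbf g'+\O(\hbar^\infty e^{-S_\kappa/\hbar}),$$
where $e^{S_\kappa/\hbar}\mathbf g'$ is localized at the far ends of the arcs.

By Proposition \ref{sea}, the backward trajectories from $m_\pm$ reach the region where $H_\theta-z$ is elliptic without meeting these far ends. By propagation of singularities (\cite{DZ}, Appendix E), $\mathbf v_1-\mathbf w'=\O(\hbar^\infty e^{-S_\kappa/\hbar})$ microlocally near $m_\pm$. So $\mathbf v_1$ can be replaced by $\mathbf w'$ in (\ref{golden}).

The two arcs start from the same value of $y_n$ and move in opposite directions. Let $\chi_2(y_n)$ be equal to $1$ near this value and to $0$ near the far ends, with $\chi_2'=\sigma_-^2-\sigma_+^2$ for two real cut-off functions $\sigma_\pm$. Formula (\ref{green}), for $\chi_2$ and $\mathbf w'$, gives
\begin{equation}\label{flux}
-\Im z\,\|\mathbf w\|^2\equiv\hbar\sum_\pm\pm\la\hbar D_{y_n}\sigma_\pm\mathbf w',\sigma_\pm\mathbf w'\ra .
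\end{equation}
On the arc issued from $m_\pm$, we have $\pm\eta_n\geq\eta_0/2$. Hence the right side is comparable to $\hbar\sum\|\sigma_\pm\mathbf w'\|^2$, modulo $\equiv$.

Since $y_n$ varies along the arcs, the critical point of $\Theta$ in $X$ is non degenerate there. For $y$ near the projection of the arcs and in the support of $\sigma_\pm$, the saddle point method gives
$$\mathbf w'=\hbar^{1/2}\,\mathsf A_\pm(y;\hbar)\,e^{i\phi_\pm(y)/\hbar},$$
up to an exponentially smaller error. The function $\Im\phi_\pm-S_\kappa$ is comparable to the square of the distance to the projected arc. The amplitude $\mathsf A_\pm$ is holomorphic and bounded. Up to $\O(\hbar)$, it is the value of $i\dot\Phi\,\mathsf e$ at the saddle point, times a non vanishing factor. Away from the projected arcs, $\mathbf w'$ is exponentially smaller than $e^{-S_\kappa/\hbar}$.

\medskip\noindent{\it Proof of (i).} By Lemma \ref{exc}, the observation $(*)$ applies to $\mathsf A_+$ at a point of the projected arc where $\sigma_+\neq0$. Integrating over a ball of radius $\sqrt\hbar$, we get $\|\sigma_+\mathbf w'\|\geq\hbar^Ne^{-S_\kappa/\hbar}$ for some $N$. We also have $\|\mathbf w'\|=\O(e^{-S_\kappa/\hbar})$ and $\hbar^N\leq\|\mathbf w\|\leq C$. Since $S_\kappa/\hbar=S/h$, (i) follows from (\ref{flux}).

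\medskip\noindent{\it Proof of (ii).} We take $C_0<e_2$, so that $\mathbf a=(-i,0)$ and $\mathcal J_\hbar\mathbf a=\mathsf e$. By Proposition \ref{WKB}, all the amplitudes are elliptic classical symbols. Laplace's method gives
$$\|\mathbf w\|^2\sim\hbar^{1+\frac n2}\sum_{k\geq0}\alpha_k\hbar^k,\qquad
-\Im z\,\|\mathbf w\|^2\sim\hbar^{2+\frac{n-1}2}e^{-2S_\kappa/\hbar}\sum_{k\geq0}\beta_k\hbar^k,$$
with $\alpha_0,\beta_0>0$. This proves (ii), with $f_0=\e^{1/4}\beta_0/\alpha_0$.

\medskip\noindent{\it Proof of (\ref{f0}).} The coefficient of $\hbar$ in the solution of Proposition \ref{WKB} solves a linear equation. The corresponding coefficient for the limit problem solves it up to $\O(\kappa^2)$, so their difference is $\O(\kappa^2)$ for $\|\cdot\|_*$. The well and the arcs lie in $\{y'=\O(\kappa)\}$. By (\ref{split}), the Gaussian integrals in $y'$ in $\alpha_0$ and $\beta_0$ have the same limit. Hence $\beta_0/\alpha_0$ tends to its value for the one dimensional operator $-\hbar^2\partial_y^2+W_0$, which we now compute.

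Let $U(X)$ be the leading amplitude, and let $\hat{\mathbf w}(\eta)$ be the formal unitary Fourier transform of $\mathbf w$. Leaving out the exponential factors, stationary phase gives $|\mathbf w'|^2=2\pi\hbar|U|^2|dX/dy|$ and $|\hat{\mathbf w}|^2=2\pi\hbar|U|^2|dX/d\eta|$. So each of the two terms of (\ref{flux}) is, to leading order, the limit of $\frac\hbar2|H_{p_-}\eta|\,|\hat{\mathbf w}|^2$ at the end of the arc (\ref{arc}). Near this end, $|H_{p_-}\eta|\sim\frac2b\cos\tau$.

Up to the factor $e^{-ia(\eta^3/3-E\eta)/\hbar}$, we write $\hat{\mathbf w}=\frac12\big(F_1^{-1/2}(\mathsf f_1+i\mathsf f_2),\,F_2^{-1/2}(\mathsf f_1-i\mathsf f_2)\big)$. With $E=E_0+\hbar E_1$, the equation becomes
$$\hbar\mathsf f_2'=b(\eta^2-\hbar E_1)\mathsf f_1,\qquad\hbar\mathsf f_1'=b(\eta_0^2-\eta^2+\hbar E_1)\mathsf f_2 .$$
The WKB solution that is regular and non zero at $\eta=0$ has $E_1=(b\eta_0)^{-1}$ and, to leading order,
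$$\mathsf f_1=\Big(\frac{2\cos\tau}{1+\cos\tau}\Big)^{1/2}e^{\cos\tau-1}e^{-\varphi/\hbar},\qquad\mathsf f_2=-\mathsf f_1\tan\tau .$$
Then $|\hat{\mathbf w}|^2=\frac b2(\mathsf f_1^2+\mathsf f_2^2)$. We find that $\|\mathbf w\|^2\sim\frac b2(\pi\hbar/b\eta_0)^{1/2}$, and that the right side of (\ref{flux}) is $2e^{-2}\hbar\,e^{-2S_0/\hbar}$ to leading order. The limit of $\beta_0/\alpha_0$ is therefore $4e^{-2}(\eta_0/\pi b)^{1/2}$. \qed

\appendix
\section{Proof of Proposition \ref{sea}}

We work in the variables $(x,\xi)$, with $p=\xi^2+\lambda_-$ and $\mathcal S=\{p=\lambda_*\}$. For fixed $\e$, the parameters $h$ and $\hbar$ are proportional.

\begin{lemma}\label{dyn}
Let $k\geq2$, and let $\e$ be small enough. The trapped set $\mathcal K$ of $\mathcal S$ has a neighborhood $\mathcal V$ with two $C^k$ functions $\varphi_\pm$ such that $\mathcal K=\mathcal S\cap\{\varphi_+=\varphi_-=0\}$ and
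$$H_p\varphi_\pm=\mp c_\pm\varphi_\pm,\qquad c_\pm>0,\qquad\{\varphi_+,\varphi_-\}\neq0 .$$
Every trajectory in $\mathcal S$ either comes from infinity or tends to $\mathcal K$ as $t\to-\infty$. Those through the points of $\mathcal S\cap\mathcal V$ where $\varphi_+\neq0$ come from infinity. The trajectories through $m_\pm$ are distinct, and they go to infinity in both time directions.
\end{lemma}

\begin{proof}
Let $\sigma=V_1-V_2$. We fix $\delta_0$ small and $L_1$ large, and we call {\it neck} the part of $\mathcal S$ where $|x|\leq\delta_0$ and $|\sigma|\leq L_1\e$. On the neck, $|x'|^2+|\xi|^2=\O(\e)$.

In $\mathcal S\cap\{|x|\leq\delta_0\}$ and outside the neck, we have $\nabla\lambda_-=\nabla V_j+\O(\e^2/\sigma^2)$, where $V_j$ is the smaller potential. So $({\rm sgn}\,\sigma)H_p^2\sigma\geq c>0$ there. A trajectory that leaves the neck therefore leaves $\{|x|\leq\delta_0\}$ before it can return. Moreover, each passage through $\{L_1\e\leq|\sigma|\leq\delta_1,\ |x|\leq\delta_0\}$ takes a time $\O(\sqrt{\delta_1})$. It follows that, as $\e\to0$, pieces of trajectories outside the neck converge, along subsequences and on bounded time intervals, to trajectories of Assumption 3.

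These limit trajectories go to infinity. None of them passes twice through $(0,0)$, since by time reversal it would be periodic. By compactness, for small $\e$, every half-trajectory that avoids the neck goes to infinity, and a trajectory that leaves the neck never returns to it.

In the neck we use the variables of (\ref{neck}), with $\xi=\e^{1/2}(\tilde\xi',\eta_n)$ and the time $\e^{-1/2}t$. The vector field is then smooth in $\e^{1/2}$. At $\e=0$, the variables $(\tilde x',\tilde\xi')$ are frozen, and $(\hat y,\eta_n)$ follows the flow of $\eta_n^2+\lambda_-^0(\hat y)$. Since $\lambda^0_-$ is strictly concave, this flow has a single saddle point $(aE_0,0)$, and every half-trajectory either tends to it or leaves the neck.

The saddle points, over a large ball of values of $(\tilde x',\tilde\xi')$, form a compact normally hyperbolic manifold of equilibria. By Fenichel's theorem \cite{Fe}, its local unstable and stable manifolds persist for small $\e$ as locally invariant $C^{k+1}$ hypersurfaces $\{\varphi_+=0\}$ and $\{\varphi_-=0\}$, close to the limit ones in $C^{k+1}$. Invariance gives $H_p\varphi_\pm=\mp c_\pm\varphi_\pm$, and $c_\pm>0$ on a fixed neighborhood $\mathcal V$ by comparison with $\e=0$. The Poisson bracket is $\e^{-3/2}$ times the bracket in $(y_n,\eta_n)$, up to a relative error $\O(\e^{1/2})$, so it does not vanish.

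Again by comparison with $\e=0$, a trajectory that stays long in the neck enters $\mathcal V$, and one that leaves $\mathcal V$ leaves the neck. Finally, the trajectories through $m_\pm$ cross the neck once, with $\pm\eta_n>0$. All the assertions follow.
\end{proof}

Let $f=(P_\theta-\e z)v$. The characteristic set of $P_\theta-\lambda_*$ consists of the well and of a compact part of $\mathcal S$, and the scaled symbol has a non positive imaginary part on the latter. We use the elliptic estimate and the propagation estimate (\cite{DZ}, Section 6.2 and Appendix E). By Lemma \ref{dyn}, if $B$ is elliptic on $\mathcal K$, then
\begin{equation}\label{prop}
\|v\|\leq C\big(\|Bv\|+\|\Xi v\|+h^{-1}\|f\|\big).
\end{equation}
Likewise, $\|B'v\|\leq Ch^{-1}\|f\|+\O(h^\infty)\|v\|$ if $B'$ is microlocalized near $\mathcal S\cap\mathcal V$ and away from $\{\varphi_+=0\}$.

It remains to estimate $Bv$, and we follow \cite{HV}; see also \cite{WZ}. Near $\mathcal K$, the block diagonalization reduces us to a scalar self-adjoint operator with Weyl symbol $p+\O(h^2)$. We set
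$$G=\chi_0(\varphi_-^2-\varphi_+^2)\,\chi_3(\varphi_+)^2\,\chi_3(p-\lambda_*)^2 .$$
Here $\chi_3$ has a small support and equals $1$ near $0$. The function $\chi_0$ vanishes on $[\delta_2,\infty)$ for a small $\delta_2>0$, and $-\chi_0'$ is the square of a smooth function that is positive at $0$. Then
$$-H_pG=a_+^2+a_-^2+a_0,\qquad a_\pm=(-2c_\pm\chi_0')^{1/2}\chi_3(\varphi_+)\chi_3(p-\lambda_*)\,\varphi_\pm,$$
where $a_0$ is supported in $\{\varphi_+\neq0\}$, and $\{a_+,a_-\}\neq0$ on $\mathcal K$.

The Weyl calculus up to $\O(h^2)$ and the Calder\'on--Vaillancourt theorem use only a number of derivatives that depends on $n$, so we fix $k$ accordingly. Taking the commutator with $G^w$, and using $\Im z=\O(h^3)$, we get
$$\|a_+^wv\|^2+\|a_-^wv\|^2\leq C\big(h^{-1}\|f\|\,\|v\|+h^{-2}\|f\|^2+h^2\|v\|^2\big).$$
On the other hand, $[a_+^w,a_-^w]=\frac hi\{a_+,a_-\}^w+\O(h^2)$. If $B$ is microlocalized close enough to $\mathcal K$, this gives
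$$h\|Bv\|^2\leq C\big(\|a_+^wv\|^2+\|a_-^wv\|^2+h^2\|v\|^2\big).$$
Hence $\|Bv\|\leq o(1)\|v\|+C_1h^{-2}\|f\|$, in the sense that the coefficient of $\|v\|$ can be made arbitrarily small by taking $C_1$ large and $h$ small. Together with (\ref{prop}), this proves the proposition. \qed

\end{document}
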